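\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbf{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{Z}_{\geq 0}}
\newcommand{\eps}{\varepsilon}

\title{Theta Graphs Are $e$-Positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theta graph consists of two vertices joined by three internally disjoint paths. Wang conjectured that the chromatic symmetric function of every theta graph is $e$-positive, and this was known when the shortest path has length one or two. We prove the conjecture in full, with an explicit positive expansion. As a consequence, we determine all connected graphs whose subdivisions are all $e$-positive. The proof applies the modular relation of Guay-Paquet and Orellana--Scott repeatedly and telescopes the result, a tactic that Bingham recently used to produce unicyclic graphs with equal chromatic symmetric functions.
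\end{abstract}

\maketitle

\section{Introduction}

Stanley \cite{Sta95} associated to a finite graph $G=(V,E)$ the \emph{chromatic symmetric function} (CSF)
\[
\X_G=\sum_{\phi}\ \prod_{v\in V}x_{\phi(v)},
\]
the sum being over the proper colorings $\phi$ of $G$ by positive integers. A symmetric function is \emph{$e$-positive} if its coefficients in the elementary basis are nonnegative, and $G$ is called $e$-positive if $\X_G$ is. The study of this property began with the Stanley--Stembridge conjecture \cite{SS93}, which Guay-Paquet \cite{GP13} reduced to unit interval graphs and Hikita \cite{Hik26} proved. Vailaya \cite{Vai26} has since shown that all proper circular arc graphs are $e$-positive.

These theorems concern claw-free graphs. Much less is understood in the presence of induced claws, where $e$-positivity can depend on arithmetic properties of the graph, as it does for trees \cite{DSvW20}. The known positive families are mostly chains of cliques and cycles, such as tadpoles and dumbbells; see \cite{AWvW24,GS01,TV25}. The simplest $2$-connected graphs after the cycles are the \emph{theta graphs}, in which two vertices are joined by three internally disjoint paths. If all three paths have length at least two, then both branch vertices are centers of claws, and the graph is not a chain of the kind just mentioned.

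D.~G.~L.~Wang \cite{Wan24} conjectured that every theta graph is $e$-positive. He proved this when the shortest path has length one, extending earlier work with M.~M.~Y.~Wang \cite{WW23}. Chen, He and Wang \cite{CHW24} then settled the case in which the shortest path has length two. To our knowledge the conjecture has remained open for each larger value of the shortest length.

In this article we prove Wang's conjecture for all three lengths at once (Theorem~\ref{thm:main}). This was the one case missing from a topological classification. We deduce that every subdivision of a connected graph $G$ is $e$-positive if and only if
\[
\sum_{v\in V}|\deg v-2|\leq 2
\]
(Corollary~\ref{cor:subdiv}). It also follows that a connected graph with $n$ vertices, minimum degree at least two and at most $n+1$ edges is $e$-positive, and that $n+1$ cannot be replaced by $n+2$ (Corollary~\ref{cor:sparse}).

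Our approach has a parallel in Bingham's construction of unicyclic graphs of arbitrary girth with the same CSF \cite{Bin26}. He applies the modular relation of \cite{GP13,OS14} over and over to shuffle an edge along a long path. Each step leaves behind disconnected graphs, and these error terms are summed and matched against one another. We telescope in a similar way twice. The first round absorbs each of the three paths into a clique, at the cost of $e$-positive error terms. The second round shuffles vertices between the three cliques, and gives a closed formula for what remains. That formula has negative coefficients. The last step, on which the proof turns, is an explicit rule that pays for them with the error terms of the first round.

Absorbing a path into a clique is a known device when only one end of the path is attached. It underlies the lollipop recurrence of Dahlberg and van Willigenburg \cite{DvW18}, and it is related to the matrices of Tom and Vailaya \cite{TV25}. Cliques sharing a single vertex also appear in recent work on Schur positivity of spiders \cite{WW26}. Our proof of the main theorem is self-contained, and in particular does not use \cite{Hik26}.

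The paper proceeds as follows. Section~\ref{sec:def} fixes notation and records the two forms of the modular relation that we iterate. Section~\ref{sec:const} constructs our expansion of the CSF of a theta graph. Section~\ref{sec:proof} shows that each of its terms is $e$-positive and draws the consequences.

\section{Definitions and preliminaries}\label{sec:def}

Graphs are finite and simple. We write $[P]$ for $1$ if the statement $P$ is true and for $0$ otherwise. Let $e_n$ be the $n$th elementary symmetric function, with $e_0=1$ and $e_n=0$ for $n<0$. For $\alpha\in\ZZ^3$ put $|\alpha|=\alpha_1+\alpha_2+\alpha_3$ and $e_\alpha=e_{\alpha_1}e_{\alpha_2}e_{\alpha_3}$.

Let $e_n^{(i)}$ be obtained from $e_n$ by setting $x_i=0$, and $e_n^{(i,j)}$ by setting $x_i=x_j=0$. Thus $n!\,e_n^{(i)}$ enumerates the proper colorings of an $n$-clique that is completely joined to a root of color $i$. For every integer $n$,
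\begin{equation}\label{eq:basic}
e_n=e_n^{(i)}+x_ie_{n-1}^{(i)}
\qquad\text{and}\qquad
\sum_i x_ie_n^{(i)}=(n+1)e_{n+1}.
\end{equation}

The \emph{modular relation} \cite{GP13,OS14} says that if $uv$ and $vw$ are edges of $G$, then
\[
\X_G=\X_{G-uv+uw}+\X_{G-vw}-\X_{G-uv-vw+uw}.
\]
It holds one coloring at a time, so it can be used when some colors are prescribed. In its equivalent form for triangles, it states that $[h\neq i]+[h'\neq i]=1+[h\neq i][h'\neq i]$ whenever $h\neq h'$. Applying this successively to the vertices of a clique, whose colors form a set $Q$ of size $k+1$, gives
\begin{equation}\label{eq:absorb}
\sum_{h\in Q}[h\neq i]=k+[i\notin Q].
\end{equation}
In words, a root adjacent to one vertex of a clique can be traded for a root adjacent to none of it and a root adjacent to all of it.

The second form concerns two cliques that are completely joined to the same root. Fix the color $i$ of the root and abbreviate $\eps_n=e_n^{(i)}$. Then, for all integers $k$ and $l$,
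\begin{equation}\label{eq:shuffle}
\eps_k\eps_l=\eps_{k+1}\eps_{l-1}+\eps_ke_l-e_{k+1}\eps_{l-1}.
\end{equation}
Indeed, by \eqref{eq:basic} both $\eps_k(\eps_l-e_l)$ and $(\eps_{k+1}-e_{k+1})\eps_{l-1}$ equal $-x_i\eps_k\eps_{l-1}$. Relation \eqref{eq:shuffle} moves one vertex from the second clique to the first, and leaves two error terms in which a clique is detached from the root. It plays the part of the leaf shuffle in \cite[Lemma 4.1]{Bin26}.

Finally, we will need the series
\begin{equation}\label{eq:D}
D(t)=-\sum_{j\geq 0}(j-1)e_jt^j=1-e_2t^2-2e_3t^3-\cdots,
\qquad
\frac1{D(t)}=\sum_{n\geq 0}d_nt^n,
\end{equation}
which is the denominator in Stanley's generating function for paths \cite{Sta95}. We have $d_0=1$ and $d_{n+1}=\sum_{k=0}^{n}k\,e_{k+1}d_{n-k}$, so every $d_n$ is $e$-positive.

\section{Construction}\label{sec:const}

\begin{definition}
For $n_1,n_2,n_3\geq 0$, at most one of them zero, the \emph{theta graph} $\Theta(n_1,n_2,n_3)$ consists of two vertices joined by three internally disjoint paths with $n_1$, $n_2$ and $n_3$ internal vertices.
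\end{definition}

For example, $\Theta(1,1,1)=K_{2,3}$, and $\Theta(4,3,2)$ is drawn below.
\begin{center}
\begin{tikzpicture}[every node/.style={circle,fill=black,inner sep=1.6pt},thick,scale=0.8]
\draw (0,0) node{} -- (1,0.8) node{} -- (2,0.8) node{} -- (3,0.8) node{} -- (4,0.8) node{} -- (5,0) node{};
\draw (0,0) -- (1.25,0) node{} -- (2.5,0) node{} -- (3.75,0) node{} -- (5,0);
\draw (0,0) -- (1.7,-0.8) node{} -- (3.3,-0.8) node{} -- (5,0);
\end{tikzpicture}
\end{center}

Consider a path with $n$ internal vertices whose ends have colors $i$ and $j$. Let $P_n(i,j)$ be the sum, over its proper colorings $\phi$, of the product of $x_{\phi(v)}$ over the internal vertices $v$. Then $P_0(i,j)=[i\neq j]$ and $P_{n+1}(i,j)=\sum_{h\neq i}x_hP_n(h,j)$. Moreover,
\begin{equation}\label{eq:thetasum}
\X_{\Theta(n_1,n_2,n_3)}=\sum_{i,j}x_ix_j\,P_{n_1}(i,j)P_{n_2}(i,j)P_{n_3}(i,j).
\end{equation}
We begin by absorbing a path into a clique. For $k\geq 0$ let
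\[
\Gamma_k(i,j)=\begin{cases}e_k^{(i,j)}&\text{if }i\neq j,\\ k\,e_k^{(i)}&\text{if }i=j.\end{cases}
\]

\begin{lemma}\label{lem:path}
For all $n\geq 0$ we have $P_n(i,j)=\sum_{k=0}^n d_{n-k}\,\Gamma_k(i,j)$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq:step}
\sum_{h\neq i}x_h\Gamma_k(h,j)=\Gamma_{k+1}(i,j)+k\,e_{k+1}\Gamma_0(i,j).
\end{equation}
Let $Q$ range over sets of $k+1$ colors, and write $x_Q=\prod_{h\in Q}x_h$. By \eqref{eq:absorb}, the terms on the left with $h\neq j$ add up to $\sum_{Q\not\ni j}x_Q\,(k+[i\notin Q])$. If $i=j$, there are no other terms and this sum is $(k+1)e_{k+1}^{(i)}$. If $i\neq j$, the term $h=j$ adds $k\sum_{Q\ni j}x_Q$, for a total of $ke_{k+1}+e_{k+1}^{(i,j)}$. This proves \eqref{eq:step}. Since $P_0=\Gamma_0$, the lemma follows by induction from \eqref{eq:step} and the recurrence for $d_n$.
\end{proof}

\begin{definition}
The \emph{core} indexed by $\kappa=(\kappa_1,\kappa_2,\kappa_3)=(k,l,m)\in\NN^3$ is the symmetric function
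\begin{equation}\label{eq:core}
Z_\kappa=\sum_{i\neq j}x_ix_j\,e_k^{(i,j)}e_l^{(i,j)}e_m^{(i,j)}+klm\sum_i x_i^2\,e_k^{(i)}e_l^{(i)}e_m^{(i)}.
\end{equation}
\end{definition}

Substituting Lemma~\ref{lem:path} into \eqref{eq:thetasum} gives
\begin{equation}\label{eq:viacores}
\X_{\Theta(n_1,n_2,n_3)}=\sum_{k\leq n_1,\ l\leq n_2,\ m\leq n_3}d_{n_1-k}\,d_{n_2-l}\,d_{n_3-m}\,Z_{(k,l,m)}.
\end{equation}
We would be done if the cores were $e$-positive, but they are not.

\begin{example}\label{ex:first}
Lemma~\ref{lem:core} below gives $Z_{(0,1,1)}=16e_4+2e_{31}$ and
\[
Z_{(2,1,1)}=60e_6+20e_{51}-4e_{42}+6e_{33}+2e_{321}.
\]
Since $d_1=0$ and $d_2=e_2$, we obtain
\[
\X_{\Theta(2,1,1)}=Z_{(2,1,1)}+e_2Z_{(0,1,1)}=60e_6+20e_{51}+12e_{42}+6e_{33}+4e_{321}.
\]
The negative term of the larger core is paid for by the smaller core, together with a clique that was detached from the first path.
\end{example}

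We now make this kind of payment systematic. For $\{r,s,s'\}=\{1,2,3\}$, define
\begin{equation}\label{eq:nu}
\nu_r(w)=\kappa_s\kappa_{s'}-\frac{\kappa_s+\kappa_{s'}}2\,w+\frac{w^2}3=\int_0^1(\kappa_s-wy)(\kappa_{s'}-wy)\,dy .
\end{equation}
This polynomial does not depend on $\kappa_r$, and it is nonnegative for $w\leq\min(\kappa_s,\kappa_{s'})$. The sum
\begin{equation}\label{eq:R}
R(w)=\nu_1(w)+\nu_2(w)+\nu_3(w)=(kl+km+lm)-(k+l+m)w+w^2
\end{equation}
satisfies $(k-w)(l-w)(m-w)=klm-wR(w)$.

\begin{definition}\label{def:reduced}
For $\kappa\in\NN^3$ and $\{r,s,s'\}=\{1,2,3\}$, let
\[
N_{r,\kappa}=\sum_{b=0}^{\min(\kappa_s,\kappa_{s'})}(|\kappa|+2-2b)\,\nu_r(b-1)\,e_{|\kappa|+2-b}\,e_b .
\]
Let $\delta_1,\delta_2,\delta_3$ be the unit vectors of $\ZZ^3$. The \emph{reduced core} is
\[
Z^*_\kappa=Z_\kappa+\sum_{r=1}^3\sum_{j=0}^{\kappa_r}(j-1)\,e_j\,N_{r,\kappa-j\delta_r}.
\]
\end{definition}

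Each $N_{r,\kappa}$ is $e$-positive by \eqref{eq:nu}. Write $D_r=D(t_r)$, and let $Z$, $Z^*$ and $N_r$ be the series in $t_1,t_2,t_3$ whose coefficients at $t_1^kt_2^lt_3^m$ are $Z_\kappa$, $Z^*_\kappa$ and $N_{r,\kappa}$.

\begin{lemma}\label{lem:expansion}
The CSF of $\Theta(n_1,n_2,n_3)$ is the coefficient of $t_1^{n_1}t_2^{n_2}t_3^{n_3}$ in
\begin{equation}\label{eq:expansion}
\frac{Z^*}{D_1D_2D_3}+\frac{N_1}{D_2D_3}+\frac{N_2}{D_1D_3}+\frac{N_3}{D_1D_2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:viacores}, the CSF is this coefficient in $Z/(D_1D_2D_3)$. By \eqref{eq:D} and Definition~\ref{def:reduced}, we have $Z=Z^*+D_1N_1+D_2N_2+D_3N_3$.
\end{proof}

\begin{example}
For $\kappa=(2,1,1)$ we have $N_{1,\kappa}=14e_6+4e_{51}$ and $N_{2,\kappa}=N_{3,\kappa}=23e_6+8e_{51}$. Also $N_{1,(0,1,1)}=\frac{28}3e_4+2e_{31}$. Hence
\[
Z^*_\kappa=Z_\kappa-(60e_6+20e_{51})+e_2N_{1,(0,1,1)}=\tfrac{16}3e_{42}+6e_{33}+4e_{321},
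\]
and the negative term of Example~\ref{ex:first} has disappeared.
\end{example}

\section{Proof}\label{sec:proof}

It remains to show that every reduced core is $e$-positive. We first compute the cores, starting with three cliques joined to a single root. For $l\in\ZZ$ and $\alpha\in\ZZ^3$, let
\[
\sigma_l(\alpha)=\begin{cases}\alpha_1-\alpha_2&\text{if }\alpha_2\leq l,\\ \alpha_3-\alpha_2&\text{if }\alpha_2>l.\end{cases}
\]

\begin{lemma}\label{lem:three}
For every $\kappa=(k,l,m)\in\ZZ^3$,
\begin{align}
\sum_i x_i\,e_k^{(i)}e_l^{(i)}e_m^{(i)}&=\sum_{\substack{|\alpha|=|\kappa|+1\\ \alpha_1>k,\ \alpha_3\leq m}}\sigma_l(\alpha)\,e_\alpha,\label{eq:S}\\
\sum_i x_i^2\,e_k^{(i)}e_l^{(i)}e_m^{(i)}&=-\sum_{\substack{|\alpha|=|\kappa|+2\\ \alpha_1>k,\ \alpha_3\leq m}}\sigma_l(\alpha)\,e_\alpha.\label{eq:T}
\end{align}
\end{lemma}

\begin{proof}
Fix $i$ and write $\eps_n=e_n^{(i)}$. Apply \eqref{eq:shuffle}, and keep reapplying it to the first term on its right-hand side until that term vanishes. Collecting the error terms gives
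\begin{equation}\label{eq:two}
\eps_k\eps_l=\sum_{u+v=k+l}\bigl([v\leq l]\,\eps_ue_v-[u>k]\,e_u\eps_v\bigr),
\end{equation}
where the condition $u>k$ is the same as $v<l$.

For a sequence $(f_n)_{n\in\ZZ}$ that vanishes for all sufficiently negative $n$, and an integer $M$, define the finite sum
\[
L_M(f_n)=\sum_{|\alpha|=M}\bigl(\chi_1\,f_{\alpha_1}e_{\alpha_2}e_{\alpha_3}-\chi_2\,e_{\alpha_1}f_{\alpha_2}e_{\alpha_3}+\chi_3\,e_{\alpha_1}e_{\alpha_2}f_{\alpha_3}\bigr),
\]
where
\[
\chi_1=[\alpha_2\leq l,\ \alpha_3\leq m],\qquad
\chi_2=[\alpha_1>k,\ \alpha_3\leq m],\qquad
\chi_3=[\alpha_1>k,\ \alpha_2>l].
\]
Since $\chi_r$ does not involve $\alpha_r$, we have $L_M(f_{n+1})=L_{M+1}(f_n)$.

Multiply \eqref{eq:two} by $\eps_m$, and apply \eqref{eq:two} again to the products $\eps_u\eps_m$ and $\eps_v\eps_m$. The terms with $\eps$ in the first or second position are those of $L_{|\kappa|}(\eps_n)$. The term $e_{\alpha_1}e_{\alpha_2}\eps_{\alpha_3}$ has coefficient
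\[
[\alpha_3<m]\bigl([\alpha_1>k]-[\alpha_2\leq l]\bigr).
\]
This equals $\chi_3$, because $\alpha_3<m$ is equivalent to $\alpha_1+\alpha_2>k+l$ when $|\alpha|=|\kappa|$. Therefore
\begin{equation}\label{eq:threeL}
\eps_k\eps_l\eps_m=L_{|\kappa|}(\eps_n).
\end{equation}

Now let $M$ be $|\kappa|+1$ or $|\kappa|+2$. If $|\alpha|=M$, then $\chi_1=1$ forces $\alpha_1>k$, and $\chi_3=1$ forces $\alpha_3\leq m$. Thus $\chi_2=\chi_1+\chi_3$, and so
\[
L_M(e_n)=0,\qquad L_M(ne_n)=\sum_{|\alpha|=M}\chi_2\,\sigma_l(\alpha)\,e_\alpha.
\]
Multiplying \eqref{eq:threeL} by $x_i$ and summing over $i$ gives $L_{|\kappa|+1}(ne_n)$ by \eqref{eq:basic}, which is \eqref{eq:S}. Next, since $x_i\eps_n=e_{n+1}-\eps_{n+1}$, we have
\[
x_i\eps_k\eps_l\eps_m=L_{|\kappa|+1}(e_n)-L_{|\kappa|+1}(\eps_n)=-L_{|\kappa|+1}(\eps_n).
\]
Multiplying this by $x_i$ and summing over $i$ gives \eqref{eq:T}.
\end{proof}

For $\kappa=(k,l,m)\in\NN^3$ and $\alpha\in\NN^3$ with $|\alpha|=|\kappa|+2$, we use the abbreviations
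\begin{equation}\label{eq:pq}
p=\alpha_1-k-1,\qquad q=m+1-\alpha_3,
\end{equation}
so that
\[
\alpha_2-l=q-p,\qquad \alpha_1-\alpha_3=k-m+p+q.
\]

\begin{lemma}\label{lem:core}
We have $Z_\kappa=\sum_\alpha W(\alpha)e_\alpha$, summed over $\alpha\in\NN^3$ with $|\alpha|=|\kappa|+2$. Here $W(\alpha)=0$ unless $\alpha_1>k$ and $\alpha_3\leq m$, in which case
\begin{align}
W(\alpha)&=-(\alpha_1-\alpha_2)\bigl((\alpha_3-1)R(\alpha_3-1)+q(\alpha_1-\alpha_3)(\alpha_2-\alpha_3)\bigr)&&\text{if }\alpha_2\leq l,\label{eq:Wlow}\\
W(\alpha)&=(\alpha_2-\alpha_3)\bigl(klm+pq(l-m+q)-p(p+1)(\alpha_1-\alpha_3)\bigr)&&\text{if }\alpha_2>l.\label{eq:Whigh}
\end{align}
\end{lemma}

\begin{proof}
In the first sum of \eqref{eq:core}, fix $j$ and sum over $i$ by applying \eqref{eq:S} with $x_j=0$. Then sum over $j$ by applying \eqref{eq:S} again. The second sum of \eqref{eq:core} is given by \eqref{eq:T}. We obtain the stated expansion with
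\[
W(\alpha)=G-klm\,\sigma_l(\alpha),\qquad G=\sum_\beta\sigma_l(\beta)\,\sigma_{\beta_2}(\alpha),
\]
for $\alpha_1>k$ and $\alpha_3\leq m$. Here $\beta$ runs over the integer triples
\[
\beta=(k+1+y,\ l-y+z,\ m-z),\qquad 0\leq y<p,\quad 0\leq z<q.
\]
Some of these may have $\beta_2<0$, which is allowed in Lemma~\ref{lem:three}. We evaluate $G$ by averaging linear functions over this rectangle and over two triangles inside it.

Suppose first that $\alpha_2\leq l$, that is, $q\leq p$. Then
\[
\sigma_l(\beta)=(\beta_1-\beta_2)-[z>y](\beta_1-\beta_3),\qquad
\sigma_{\beta_2}(\alpha)=(\alpha_1-\alpha_2)-[y-z>p-q](\alpha_1-\alpha_3).
\]
The triangles $\{z>y\}$ and $\{y-z>p-q\}$ are disjoint, and each has $\binom q2$ points. The three means that we need are as follows.
\begin{itemize}
\item On the rectangle, $\beta_1-\beta_2=k-l+1+2y-z$ has mean $k-l+p-\frac{q-1}2$.
\item On the first triangle, $y+z$ has mean $q-1$, so $\beta_1-\beta_3$ has mean $k-m+q$.
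\item On the second triangle, $p-1-y$ and $z$ both have mean $\frac{q-2}3$, so $\beta_1-\beta_2$ has mean $k-l+2p-q+1=\alpha_1-\alpha_2$.
\end{itemize}
Hence
\begin{align*}
G&=(\alpha_1-\alpha_2)\Bigl(pq\bigl(k-l+p-\tfrac{q-1}2\bigr)-\tbinom q2(k-m+q)-\tbinom q2(\alpha_1-\alpha_3)\Bigr)\\
&=(\alpha_1-\alpha_2)\,q\,\bigl(p(k-l+p)-(q-1)(\alpha_1-\alpha_3)\bigr)\\
&=(\alpha_1-\alpha_2)\,q\,\bigl((k+1-\alpha_3)(l+1-\alpha_3)-(\alpha_1-\alpha_3)(\alpha_2-\alpha_3)\bigr).
\end{align*}
Since $q(k+1-\alpha_3)(l+1-\alpha_3)=klm-(\alpha_3-1)R(\alpha_3-1)$, this gives \eqref{eq:Wlow}.

Suppose now that $\alpha_2>l$, that is, $q>p$. Then
\[
\sigma_l(\beta)=(\beta_3-\beta_2)+[z\leq y](\beta_1-\beta_3),\qquad
\sigma_{\beta_2}(\alpha)=(\alpha_3-\alpha_2)+[z-y\geq q-p](\alpha_1-\alpha_3).
\]
The triangles $\{z\leq y\}$ and $\{z-y\geq q-p\}$ are disjoint, and each has $\binom{p+1}2$ points. The means are now as follows.
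\begin{itemize}
\item On the rectangle, $\beta_3-\beta_2=m-l+y-2z$ has mean $m-l-q+\frac{p+1}2$.
\item On the first triangle, $y+z$ has mean $p-1$, so $\beta_1-\beta_3$ has mean $k-m+p$.
\item On the second triangle, $y$ and $q-1-z$ both have mean $\frac{p-1}3$, so $\beta_3-\beta_2$ has mean $m-l+p-2q+1=\alpha_3-\alpha_2$.
\end{itemize}
Hence
\begin{align*}
G&=(\alpha_3-\alpha_2)\Bigl(pq\bigl(m-l-q+\tfrac{p+1}2\bigr)+\tbinom{p+1}2(k-m+p)+\tbinom{p+1}2(\alpha_1-\alpha_3)\Bigr)\\
&=(\alpha_2-\alpha_3)\bigl(pq(l-m+q)-p(p+1)(\alpha_1-\alpha_3)\bigr),
\end{align*}
which gives \eqref{eq:Whigh}.
\end{proof}

\begin{example}
Take $\kappa=(1,1,1)$, so that $Z_\kappa=\X_{K_{2,3}}$ by \eqref{eq:viacores} and $R(-1)=7$. The triples $(5,0,0)$, $(4,1,0)$, $(4,0,1)$, $(3,2,0)$, $(2,3,0)$, $(3,1,1)$ and $(2,2,1)$ have weights $35$, $-3$, $12$, $-2$, $3$, $0$ and $1$. Thus
\[
\X_{K_{2,3}}=35e_5+9e_{41}+e_{32}+e_{221}.
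\]
\end{example}

We come to the main inequality.

\begin{lemma}\label{lem:positive}
The reduced core $Z^*_\kappa$ is $e$-positive for every $\kappa\in\NN^3$.
\end{lemma}

\begin{proof}
The function $Z^*_\kappa$ is unchanged when the entries of $\kappa$ are permuted, so assume $k\geq l\geq m$. By Definition~\ref{def:reduced} and Lemma~\ref{lem:core},
\[
Z^*_\kappa=\sum_\alpha\bigl(W+V_1+V_2+V_3\bigr)(\alpha)\,e_\alpha,
\]
summed over $\alpha\in\NN^3$ with $|\alpha|=|\kappa|+2$, where
\[
V_r(\alpha)=(\alpha_3-1)(\alpha_1-\alpha_2)\,\nu_r(\alpha_2-1)\,\bigl[\alpha_3\leq\kappa_r,\text{ and }\alpha_2\leq\kappa_s\text{ for both }s\neq r\bigr].
\]
Fix $a\geq b\geq c\geq 0$ with $a+b+c=|\kappa|+2$. Let $Y$ be the sum of $W+V_1+V_2+V_3$ over the six rearrangements of $(a,b,c)$, counted with multiplicity. Then $Y$ is a positive multiple of the coefficient of $e_ae_be_c$ in $Z^*_\kappa$, so we must show that $Y\geq0$.

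When the bracket in $V_r(\alpha)$ equals $1$, we have $\alpha_1>\alpha_2$ and $\nu_r(\alpha_2-1)\geq0$. Consequently,
\begin{equation}\label{eq:Vsign}
V_r(\alpha)<0\quad\text{only if}\quad c=0,\ \ b\leq l\ \text{ and }\ \alpha=(a,b,0).
\end{equation}
Suppose that $c>m$ or $a\leq k$. Then $W$ vanishes on all six rearrangements. Moreover, $c=0$ and $b\leq l$ cannot both hold, so $Y\geq0$ by \eqref{eq:Vsign}. From now on we assume $a>k$ and $c\leq m$, and we put
\[
A=a-1,\qquad B=b-1,\qquad C=c-1,\qquad\text{so that}\quad k+l+m=A+B+C+1.
\]
In each of the following four cases we keep all nonzero values of $W$ and all negative values of the $V_r$, and discard only nonnegative terms.

\smallskip
\noindent\emph{Case 1: $b\leq m$.}
We keep the rearrangements $(a,b,c)$ and $(a,c,b)$. By \eqref{eq:Wlow}, their $W$-terms add up to
\[
-(A-B)\,C\,R(C)-(A-C)\,B\,R(B)-(A-B)(A-C)(B-C)^2.
\]
By \eqref{eq:R}, their $V$-terms add up to $C(A-B)R(B)+B(A-C)R(C)$. Now
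\[
B(A-C)-C(A-B)=A(B-C),\qquad R(C)-R(B)=(B-C)(A+1).
\]
Therefore
\[
Y\geq(B-C)^2\bigl(A(A+1)-(A-B)(A-C)\bigr)=(b-c)^2\bigl(a(a-1)-(a-b)(a-c)\bigr).
\]
The last expression is zero if $b=0$, and nonnegative if $b\geq1$.

\smallskip
\noindent\emph{Case 2: $m<b\leq l$.}
Here $V_1(a,b,c)=V_2(a,b,c)=0$, and we keep
\[
W(a,b,c),\qquad V_3(a,b,c),\qquad V_1(a,c,b),\qquad V_2(a,c,b).
\]
Put $q=m-C$ and $S=k+l=A+B+1-q$, and note that $1\leq q\leq B-C$. From \eqref{eq:nu},
\[
F:=\nu_1(C)+\nu_2(C)=S\Bigl(q+\frac C2\Bigr)-Cq-\frac{C^2}3,
\qquad
\nu_3(C)-\nu_3(B)=(B-C)\Bigl(\frac S2-\frac{B+C}3\Bigr).
\]
Using \eqref{eq:Wlow} and $R(C)=F+\nu_3(C)$, we find
\begin{align*}
Y&\geq-(A-B)\bigl(CF+C\nu_3(C)+q(A-C)(B-C)\bigr)+C(A-B)\nu_3(B)+B(A-C)F\\
&=(B-C)\Bigl(AF-C(A-B)\Bigl(\frac S2-\frac{B+C}3\Bigr)-q(A-B)(A-C)\Bigr)\\
&=(B-C)\bigl(qU+BC\,U'\bigr),
\end{align*}
where
\[
U=A(2B+1-q)-BC,\qquad U'=\frac S2+\frac{A-B-C}3.
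\]
Since $q\leq B-C$, we have $U\geq A(B+C+1)-BC$. Also $A\geq B\geq 0$. If $C\geq0$, then $U\geq0$, and $U'\geq0$ because $S/2\geq b>C$. If $C=-1$, then $qU\geq B(A+1)$, while $S\leq A+B$ gives
\[
U'\leq\frac{5A+B+2}6\leq A+1.
\]
In both situations $qU+BC\,U'\geq0$.

\smallskip
For the two remaining cases we have $b>l$, so no $V_r$ is negative. We need a lower bound for \eqref{eq:Whigh}. If $\alpha_1>k$, $\alpha_2>l$ and $\alpha_3\leq m$, then $q\geq p+1$ in the notation \eqref{eq:pq}. Since $\alpha_1-\alpha_3=(l-m+q)+(k-l+p)$, it follows that
\begin{equation}\label{eq:Wbound}
W(\alpha)\geq(\alpha_2-\alpha_3)\bigl(klm-p(p+1)(k-l+p)\bigr),\qquad 0\leq p\leq m-\alpha_3.
\end{equation}

\smallskip
\noindent\emph{Case 3: $l<b\leq k$.}
Only $\alpha=(a,b,c)$ can have $W(\alpha)\neq0$. Since $p\leq m\leq l$, the bound \eqref{eq:Wbound} gives
\[
W(a,b,c)\geq(b-c)\,k\,\bigl(lm-p(p+1)\bigr).
\]
If $c\geq1$ or $m=0$, then $p(p+1)\leq lm$ and we are done. Otherwise $c=0$ and $m\geq 1$. Then $p(p+1)\leq lm+m$, so $W(a,b,0)\geq-bkm$. On the other hand $l\geq1$, $b\geq2$ and $\nu_1(-1)\geq m(l+1)$, so
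\[
V_1(a,0,b)=(b-1)\,a\,\nu_1(-1)\geq2(b-1)\,km\geq bkm.
\]
Thus $Y\geq0$.

\smallskip
\noindent\emph{Case 4: $b>k$.}
Only $(a,b,c)$ and $(b,a,c)$ can have $W\neq0$. Put $p=a-k-1$ and $p'=b-k-1$. Then $p\geq p'\geq0$ and $k-l+p+p'=m-c\leq m$, so \eqref{eq:Wbound} gives
\[
Y\geq m\Bigl((b-c)\bigl(kl-p(p+1)\bigr)+(a-c)\bigl(kl-p'(p'+1)\bigr)\Bigr).
\]
We may assume $m\geq1$. Then $p'\leq m/2$ implies $p'\leq m-1$, so $kl\geq p'(p'+1)$ and we may lower $a-c$ to $b-c$. As $p+p'\leq m$,
\[
Y\geq m(b-c)\bigl(2kl-p(p+1)-p'(p'+1)\bigr)\geq m(b-c)\bigl(2m^2-m(m+1)\bigr)\geq0.\qedhere
\]
\end{proof}

Wang's conjecture now follows.

\begin{theorem}\label{thm:main}
Every theta graph is $e$-positive. More precisely, $\X_{\Theta(n_1,n_2,n_3)}$ is the coefficient of $t_1^{n_1}t_2^{n_2}t_3^{n_3}$ in \eqref{eq:expansion}, and each of the four summands there has $e$-positive coefficients.
\end{theorem}

\begin{proof}
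The formula is Lemma~\ref{lem:expansion}. The coefficients of $1/D_r$ and of $N_r$ are $e$-positive by \eqref{eq:D} and \eqref{eq:nu}, and those of $Z^*$ are $e$-positive by Lemma~\ref{lem:positive}. Sums and products of $e$-positive functions are $e$-positive.
\end{proof}

A \emph{tadpole} is a cycle with a pendant path, a \emph{figure eight} is a pair of cycles sharing one vertex, and a \emph{dumbbell} is a pair of disjoint cycles joined by a path. For the next corollary we use a theorem of Wolfgang \cite[Proposition 1.3.3]{Wol97}: if a connected graph on $n$ vertices is $e$-positive, then for every partition $\lambda$ of $n$ its vertex set splits into connected sets of sizes $\lambda_1,\lambda_2,\dots$. In particular, such a graph has a matching that misses at most one vertex.

\begin{corollary}\label{cor:subdiv}
For a connected graph $G$, the following are equivalent.
\begin{enumerate}
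\item Every subdivision of $G$, including $G$ itself, is $e$-positive.
\item $\sum_v|\deg v-2|\leq2$.
\item $G$ is a path, a cycle, a tadpole, a figure eight, a dumbbell or a theta graph.
\end{enumerate}
\end{corollary}

\begin{proof}
The number $\xi=\sum_v|\deg v-2|$ is even and is unchanged by subdivision. Suppose $\xi\geq4$. Then the set $T$ of vertices of degree at least three is nonempty. After subdividing every edge once, the removal of $T$ leaves a disjoint union of paths. Counting their ends shows that there are $|T|+\xi/2\geq|T|+2$ of them. Subdivide further so that each has an odd number of vertices. Every matching of the resulting graph misses at least two vertices, so by Wolfgang's theorem it is not $e$-positive. Thus (1) implies (2).

If (2) holds and $G$ is not a single vertex, then the degrees other than $2$ form one of the multisets $\emptyset$, $\{1,1\}$, $\{1,3\}$, $\{4\}$ or $\{3,3\}$. This gives (3).

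Each family in (3) is closed under subdivision, and theta graphs are $e$-positive by Theorem~\ref{thm:main}. The other five families are known to be $e$-positive \cite{AWvW24,GS01,Sta95,TV25}, and we include the short argument. For a rooted graph $H$, let $H(i)$ enumerate the proper colorings in which the root has color $i$, omitting the factor $x_i$ of the root. Call $H$ \emph{good} if $H(i)=\sum_kf_ke_k^{(i)}$, where the $f_k$ are $e$-positive symmetric functions not depending on $i$.

A single vertex is good, and so is a cycle, by Lemma~\ref{lem:path} with $i=j$. Attaching a leaf to the root and making it the new root preserves goodness, since \eqref{eq:absorb} gives
\[
\sum_{h\neq i}x_he_k^{(h)}=ke_{k+1}+e_{k+1}^{(i)}.
\]
So each graph in the five families arises by identifying the roots of two good graphs $H$ and $H'$. Its CSF $\sum_ix_iH(i)H'(i)$ is $e$-positive, because for $k\geq l\geq0$ the case $m=0$ of \eqref{eq:S} reads
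\[
\sum_ix_ie_k^{(i)}e_l^{(i)}=\sum_{b=0}^l(k+l+1-2b)\,e_{k+l+1-b}\,e_b.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:sparse}
Every connected graph with $n$ vertices, minimum degree at least two and at most $n+1$ edges is $e$-positive. This is false with $n+2$ in place of $n+1$.
\end{corollary}

\begin{proof}
Such a graph has $\sum_v|\deg v-2|=2(|E|-n)\leq2$, so Corollary~\ref{cor:subdiv} applies. The graph $K_{2,4}$ has six vertices, eight edges and no perfect matching, so it is not $e$-positive.
\end{proof}

\end{document}
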